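\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Counting tangents to four triangles]{Counting the lines tangent to\\
  four triangles by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four theorems of Br\"onnimann, Devillers, Lazard,
and Sottile on lines tangent to four triangles in $\R^3$.
In general position the number of tangents is even, and a construction needing
no computer shows that it can be 62.
We also lower their upper bounds for general position from 162 to 152, and from
156 to 146 when the triangles are disjoint.
In arbitrary position the tangents form at most 158 connected components, and at
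most 156 when the triangles are disjoint.
\end{abstract}
\maketitle

\section*{Introduction}

The view of a polyhedral scene changes along lines of sight that graze its
objects, so visibility computations lead one to count common tangents.
Four is the number of objects for which this count is typically finite, and
triangles are the simplest objects that hide anything.

For four convex polyhedra with $n$ edges in total, the tangents form
$\Theta(n^2)$ connected components in the worst case~\cite{polyhedra}.
For four segments, the maximum is four~\cite{BELSW}.
Br\"onnimann, Devillers, Lazard, and Sottile~\cite{BDLS} took up the case of
four triangles and obtained a congruence, a lower bound, and two upper bounds.
We reprove all four of their theorems by simpler arguments, which also sharpen
the upper bounds.

We follow their terminology.
A \emph{triangle} is the convex hull of three non-collinear points of $\R^3$,
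and its \emph{tangents} are the lines meeting its boundary.
The three lines containing its edges are its \emph{supporting lines}.
Given triangles $t_1,t_2,t_3,t_4$, there are 81 ways to select a supporting
line of each.
The triangles are in \emph{general position} when every selection has exactly
two transversals in $\bC\P^3$ and no two selections share a transversal.
Write $T$ for the set of quadruples of triangles in general position, and
$n(t_1,t_2,t_3,t_4)$ for the number of common tangents.

We begin with the congruence.

\begin{theorem}\label{T:even}
 The number $n(t_1,t_2,t_3,t_4)$ is even for every quadruple in $T$.
\end{theorem}

The proof in~\cite{BDLS} classifies the components of a discriminant
hypersurface and follows the tangents across each kind of wall.
Here we count the endpoints of some arcs.

\begin{theorem}\label{T:lower}
 Some quadruple of disjoint triangles in $T$ has exactly $62$ common tangents.
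\end{theorem}

The example in~\cite{BDLS} has coordinates with about 25 digits and is verified
by computer.
We reduce the count to locating the zeros of a piecewise quadratic function of
one variable.

\begin{theorem}\label{T:upper}
 A quadruple in $T$ has at most $152$ common tangents, and at most $146$ if its
 triangles are disjoint.
\end{theorem}

The bounds in~\cite{BDLS} are 162 and 156.
The second rests on two case analyses, one of overlaid interval diagrams and one
of a bipartite graph.
We replace these by an argument about the signs of three quadratic forms.

Without general position there may be infinitely many tangents, and we count
their connected components in the space of lines.
The bounds in~\cite{BDLS} are again 162 and 156.

\begin{theorem}\label{T:comp}
 The common tangents to any four triangles form at most $158$ connected
 components, and at most $156$ if the triangles are disjoint.
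\end{theorem}

Sections~\ref{S:even}--\ref{S:comp} prove these theorems in order.
Apart from textbook facts, we use only the bound of~\cite{BELSW} for segments,
and only for Theorem~\ref{T:comp}.

\section{A parity argument}\label{S:even}

We first explain why the triangles may be perturbed.
Supporting lines, and the plane $\pi_i$ of $t_i$, are always taken in
projective space.
In Pl\"ucker coordinates, the transversals to four lines are the zeros of a
quadratic form on a projective subspace of dimension at least one.
When there are exactly two, they are the simple roots of a binary quadratic
form.
They then move continuously with the four lines, remaining real or non-real.

For a quadruple in $T$, none of the 162 transversals contains a vertex or lies
in a plane $\pi_i$, as it would meet two supporting lines of one triangle.
Hence $T$ is open and $n$ is locally constant on it.
Call a quadruple in $T$ \emph{generic} if
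\begin{enumerate}
 \item[(a)] supporting lines of different triangles are skew,
 \item[(b)] no vertex of one triangle lies in the plane of another, and
 \item[(c)] no line through vertices of two triangles meets a supporting line
            of a third.
\end{enumerate}
Each of these fails only on a proper algebraic subset.
So does membership in $T$: it can fail only if some selection lacks two
distinct transversals, or if supporting lines of three triangles have a
transversal through a vertex of the fourth or in its plane.
Thus generic quadruples are dense, and it suffices to prove
Theorems~\ref{T:even} and~\ref{T:upper} for them.

Counting endpoints of arcs is the standard method of intersection theory
modulo~2.
Viro~\cite{Viro} uses the lines meeting three curves in a related way, to
express signed counts of lines meeting four disjoint smooth curves by linking
numbers.

\begin{proof}[Proof of Theorem~\ref{T:even}]
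Choose edges $e_1,e_2,e_3$ of $t_1,t_2,t_3$.
The real transversals to their supporting lines form a circle $R$, which is one
ruling of a smooth quadric $Q$.
For $i\leq 3$, the lines of $R$ meeting $e_i$ form a closed arc $A_i$, whose
endpoints are the lines through the two vertices of $e_i$.

Let $A_4$ consist of the lines of $R$ meeting the solid triangle $t_4$.
No line of $R$ lies in $\pi_4$, so intersecting with $\pi_4$ identifies $R$
with the smooth conic $Q\cap\pi_4$.
By general position, this conic avoids the vertices of $t_4$ and is tangent to
none of its edges.
Hence $A_4$ is all of $R$ or a finite union of disjoint closed arcs, and its
endpoints are the lines of $R$ tangent to $t_4$.

By (c) and general position, no two of $A_1,\dots,A_4$ share an endpoint.
Their intersection is therefore a finite union of disjoint closed arcs, none
reduced to a point, and it has an even number of endpoints.
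These endpoints are of two kinds:
\begin{enumerate}
 \item[(i)] lines that meet $e_1,e_2,e_3$ and are tangent to $t_4$;
 \item[(ii)] lines that meet $e_1,e_2,e_3,t_4$ and contain a vertex $v$ of some
   $e_i$. Here $i$ and $v$ are unique.
\end{enumerate}
Sum over the 27 choices of edges.
Every common tangent appears exactly once, with kind~(i).
The appearances of kind~(ii) are paired off by keeping the line and exchanging
$e_i$ for the other edge at $v$.
So the number of common tangents is even.
\end{proof}

\section{Four disjoint triangles with 62 tangents}\label{S:lower}

As in~\cite{BDLS}, we thicken four lines into triangles of very different
widths.
The lines used there have two transversals.
Ours lie in one ruling of the paraboloid $z=xy$, a familiar source of extremal
configurations of lines~\cite{CEGSS}.
They have a one-parameter family of transversals, and an equation in one
variable decides which of these survive the thickening.

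\subsection{A problem in one variable}
Put $a_1=\frac12$, $a_{i+1}=a_i^2/8$, and $\delta=a_5$.
For $i=1,\dots,4$, let $\Delta_i$ be the plane triangle whose vertices are the
points of the parabola $h=x(1-x)$ with $x=0,a_i,1$.
Its base is $[0,1]$, and its other two edges form the graph of
\[
  h_i(x)\ =\ \min\{(1-a_i)x,\ a_i(1-x)\}\,,\qquad 0\leq x\leq 1\,.
\]
For $S\subseteq\{1,2,3,4\}$, set
\[
  f_S(x)\ =\ \delta-x(1-x)+\sum_{i\in S}h_i(x)\,.
\]

\begin{lemma}\label{L:zeros}
 The function $f_S$ has exactly two zeros in $[0,1]$ if $S$ is empty, and
 exactly four otherwise.
 They are simple, and differ from $0$, $1$, and the $a_i$ with $i\in S$.
\end{lemma}

\begin{proof}
The empty case holds as $0<\delta<\frac14$.
Otherwise let $j=\min S$.
The function $x(1-x)-h_j(x)$ equals $x(a_j-x)$ on $[0,a_j]$ and $(1-x)(x-a_j)$
on $[a_j,1]$.
It vanishes at the ends of these two intervals and is at least $a_j^2/4$ at
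their midpoints.
The remaining terms of $f_S$ have a positive sum, which is at most
\[
  a_{j+1}+\dots+a_5\ <\ 2a_{j+1}\ =\ a_j^2/4\,.
\]
So $f_S$ is positive at $0,a_j,1$ and negative at the two midpoints.

Let $b=0$ if $S=\{j\}$.
Otherwise let $b=a_k$, where $k$ is the next element of $S$; then $b<a_j/2$,
and on $[0,b]$ we have $h_j+h_k=(2-a_j-a_k)x\geq x$.
In both cases $f_S>0$ on $[0,b]$.
On each of $[b,a_j]$ and $[a_j,1]$, the function $f_S$ is a quadratic
polynomial that is positive at the ends and negative somewhere between.
It thus has two simple zeros in each.
\end{proof}

The sixteen functions $f_S$ have $2+15\cdot 4=62$ zeros in all.

\subsection{From zeros to tangents}
Let $(c_1,c_2,c_3,c_4)=(1,-3,3,-1)$.
Four numbers $p_i$ are the values at $i=1,2,3,4$ of a polynomial of degree at
most two if and only if $\sum c_ip_i=0$.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
For small $\eps>0$, let $t_i$ be the image of $\Delta_i$ under the affine
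embedding
\[
  (x,h)\ \longmapsto\
  \Bigl(x,\ \ i-\frac{\eps}{c_i}\,x,\ \ ix+\frac{\eps}{c_i}(4h+\delta-x)\Bigr)\,.
\]
At the image of $(x,h)$ we have
$z-xy=\frac{\eps}{c_i}\bigl(4h+\delta-x(1-x)\bigr)$.
Since $y$ is close to $i$ on $t_i$, the triangles are disjoint, and every common
tangent can be written uniquely as
\[
  x\ =\ s+\eps uy\,,\qquad z\ =\ sy+\eps(vy+w)\,.
\]
Along this line $z-xy=\eps P(y)$, where $P(y)=w+vy-uy^2$.

Choose an edge of each $\Delta_i$.
It is the graph of an affine function $g_i$ over an interval $I_i$.
Writing $y_i=i-\eps x_i/c_i$, the line meets the four corresponding edges in
space exactly when there are $x_i\in I_i$ with
\begin{equation}\label{E:system}
  x_i=s+\eps uy_i\,,\qquad
  c_iP(y_i)=4g_i(x_i)+\delta-x_i(1-x_i)\qquad(i=1,\dots,4)\,.
\end{equation}
These are eight equations in the eight unknowns $x_1,\dots,x_4,s,u,v,w$.

Set $\eps=0$ in~\eqref{E:system}.
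Then $x_i=s$ and $y_i=i$, and a polynomial $P$, necessarily unique, exists if
and only if $s$ is a zero of
\[
  f(x)\ =\ \delta-x(1-x)+g_1(x)+\dots+g_4(x)\,.
\]
The same elimination in the linearized system shows that the Jacobian is
invertible when $f'(s)\neq0$.
On $I=I_1\cap\dots\cap I_4$ we have $f=f_S$, where $S$ is the set of $i$ whose
chosen edge is not the base.
For fixed $S$, the nonempty intervals $I$ are the pieces into which the $a_i$
with $i\in S$ cut $[0,1]$, each occurring once.
By Lemma~\ref{L:zeros}, the 81 systems have 62 solutions in all at $\eps=0$.
At each, the Jacobian is invertible and every $x_i$ is interior to $I_i$.

By the implicit function theorem, each of these continues to a unique nearby
solution for small $\eps$.
There are no others with $x_i\in I_i$.
Indeed, \eqref{E:system} bounds $P$ at four points near $1,2,3,4$, so it bounds
$u,v,w$, and then $s$.
As $\eps\to0$, every sequence of solutions therefore has a subsequence
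converging to one of the 62.

Fix such an $\eps$.
By the same reasoning, the count is unchanged when the vertices are moved
slightly, so we may make the quadruple generic while keeping it disjoint.
The 62 solutions then give distinct lines, which are all the common tangents.
\end{proof}

\section{Upper bounds in general position}\label{S:upper}

Let the triangles be generic, and fix supporting lines $\ell_1$ of $t_1$ and
$\ell_2$ of $t_2$.
At most $9\cdot2=18$ lines meet $\ell_1$ and $\ell_2$ and are tangent to $t_3$
and $t_4$.
A mild hypothesis saves two of them.

\begin{lemma}\label{L:16}
 If $\ell_1$ or $\ell_2$ misses $t_4$, then at most $16$ lines meet $\ell_1$
 and $\ell_2$ and are tangent to $t_3$ and $t_4$.
\end{lemma}

\begin{proof}
Say that $\ell_1$ misses $t_4$.
Use homogeneous barycentric coordinates in $\pi_3$ and $\pi_4$.
The point $p=\ell_1\cap\pi_4$ lies outside $t_4$ and, by (a), off its supporting
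lines.
So we may name the vertices of $t_4$ as $A,B,C$ in such a way that
$p=(\alpha,-\beta,\gamma)$ with $\alpha,\beta,\gamma>0$.

For $x\in\pi_4$ not on $\ell_1$ or $\ell_2$, the planes joining $x$ to $\ell_1$
and to $\ell_2$ intersect in the unique line $\lambda_x$ through $x$ meeting
both.
The coefficients of their equations are linear in $x$.
Restricting the two equations to $\pi_3$ and taking the cross product gives
\[
  \lambda_x\cap\pi_3\ =\ \bigl(F_1(x),F_2(x),F_3(x)\bigr)\,,
\]
where the $F_k$ are quadratic forms.
They all vanish at $p$, where the first equation is identically zero.
Elsewhere, $F_k(x)=0$ says that $\lambda_x$ meets the $k$th supporting line of
$t_3$.
By general position, the zeros of $F_1,F_2,F_3$ on the boundary of $t_4$ are
simple, distinct, and not vertices.
We must count those at which the other two forms have the same sign.
Call such zeros \emph{good}.

Each $F_k$ changes sign an even number of times around the boundary.
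If one does so at most four times, there are at most $4+6+6=16$ zeros and we are
done.
So suppose that each $F_k$ has two zeros on each edge.
A quadratic with two positive roots has coefficients of alternating signs.
Hence the square terms of $F_k$ have coefficients of one sign $\sigma_k$, and
its mixed terms have coefficients of sign $-\sigma_k$.
In the equation $F_k(\alpha,-\beta,\gamma)=0$, the three terms involving $\beta$
therefore have sign $\sigma_k$.
It follows that $F_k$ has sign $-\sigma_k$ at the point $D=(\alpha,0,\gamma)$ of
the edge $AC$.

Thus each $F_k$ has one zero in the segment $AD$ and one in $CD$.
Number the forms in the order in which they vanish from $A$ to $D$.
The signs of $(F_1,F_2,F_3)$ at these three zeros are
\[
  (0,\sigma_2,\sigma_3)\,,\qquad(-\sigma_1,0,\sigma_3)\,,\qquad
  (-\sigma_1,-\sigma_2,0)\,.
\]
If all were good, we would have $\sigma_1=\sigma_2=\sigma_3=-\sigma_1$.
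So one zero in $AD$ is not good, and likewise one in $CD$.
At most 16 remain.
\end{proof}

As in~\cite[Section~3]{BDLS}, we finish by counting the supporting lines of one
triangle that meet another.

\begin{proof}[Proof of Theorem~\ref{T:upper}]
For $i\neq j$, let $s_{ij}$ be the number of supporting lines of $t_i$ meeting
$t_j$.
Summing over the nine pairs $\ell_1,\ell_2$ gives
\[
  n(t_1,t_2,t_3,t_4)\ \leq\ 144+2s_{14}s_{24}\,.
\]
If some $s_{ij}$ is zero, renumbering the triangles gives the bound 144.
Otherwise, for $i=1,2$, a supporting line of $t_4$ meets $t_i$.
Then $t_i\cap\pi_4$ is a segment not contained in the interior of $t_4$.
Its ends lie on two different edges of $t_i$ by~(b), and off the boundary of
$t_4$ by~(a).
At least one end is therefore outside $t_4$, and both are if the triangles are
disjoint.
The supporting line of $t_i$ through such an end misses $t_4$.
So $s_{i4}\leq2$, and $s_{i4}\leq1$ in the disjoint case.
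The bounds 152 and 146 follow.
\end{proof}

\section{Upper bounds for components}\label{S:comp}

Now let the triangles be arbitrary.
For a quadruple $q=(e_1,e_2,e_3,e_4)$ of edges, one from each triangle, let
$X_q$ be the set of real projective lines meeting the four supporting lines
$\ell_i$.
Let $Z_q\subseteq X_q$ consist of the lines meeting the edges themselves.
We use the following result~\cite[Theorem~1]{BELSW}:
\emph{the transversals to any $k\geq3$ segments in $\R^3$ form at most $k$
connected components.}
Thus $Z_q$ has at most four components, which by itself gives the bound 324.

We count the empty set as connected.
The zero set of a real quadratic form on $\R\P^k$ is connected when $k\geq2$.
Hence $X_q$ is either connected or the pair of simple roots of a binary
quadratic form.

The saving in~\cite[Section~4]{BDLS} comes from lines through vertices, which
are shared between quadruples.
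We use the same idea, with two vertices in place of one.

\begin{lemma}\label{L:two}
 Suppose that $X_q$ is connected and $Z_q$ is not.
 For each component $c$ of $Z_q$, at least two of the edges $e_i$ have a vertex
 lying on a line of $c$.
\end{lemma}

\begin{proof}
We first show that the set $Y$ of lines of $X_q$ meeting $e_1$ is connected.
For $x\in\ell_1$, let $X(x)$ be the set of lines of $X_q$ through $x$.
It is cut out by three linear equations in the projective plane of lines through
$x$.
So it is connected, and it is nonempty exactly when a determinant, polynomial in
$x$, vanishes.
If this holds for all $x$, then the compact set
$\{(x,\lambda)\mid x\in e_1,\ \lambda\in X(x)\}$ maps onto $e_1$ with connected
fibers.
It is therefore connected, as is its image $Y$.
Otherwise it holds for finitely many $x$.
Then $\ell_1\notin X_q$, and the $X(x)$ partition $X_q$ into finitely many
closed sets.
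Only one can be nonempty, so $Y=X_q$.

Suppose the lemma fails, and say that the lines of $c$ avoid the vertices of
$e_2,e_3,e_4$.
Each of them meets each of these edges in a single interior point, so all nearby
lines of $Y$ lie in $Z_q$.
As $c$ is compact and open in $Z_q$, it is closed and open in $Y$.
Thus $c=Y=Z_q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
Give each component of common tangents weight~1, and divide this weight equally
among the quadruples $q$ for which it meets $Z_q$.
Let $w(q)$ be the total that $q$ receives.
A line of $Z_q$ through a vertex of $e_i$ also lies in $Z_{q'}$, where $q'$ is
obtained by exchanging $e_i$ for the other edge at that vertex.

If $X_q$ is connected, put $m(q)=0$.
Either $Z_q$ is connected and $w(q)\leq1$, or by Lemma~\ref{L:two} each of the
at most four components meeting $Z_q$ is shared among at least three quadruples.
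So $w(q)\leq\frac43$.

If $X_q$ consists of two lines, let $m(q)\leq2$ be the number of lines of $Z_q$
avoiding the vertices of the four edges.
Then $w(q)\leq m(q)+\frac12(2-m(q))$.

In both cases $w(q)\leq\frac13(4+m(q))$.
Summing over the 81 quadruples, the number of components is at most
\[
  108+\frac{M}{3}\,,\qquad\mbox{where}\quad M=\sum_q m(q)\,.
\]
Each line counted by $m(q)$ is a simple root and meets the edges of $q$ at
interior points, so it persists when the vertices are moved slightly.
Move them to a generic position, keeping the triangles disjoint if they were.
Different quadruples now share no transversal, so there are at least $M$ common
tangents.
By Theorem~\ref{T:upper}, $M\leq152$, and $M\leq146$ in the disjoint case.
Rounding down gives 158 and 156.
\end{proof}

\begin{remark}
In~\cite{BDLS}, the bound of 156 components is deduced from Lemma~7 there, which
says that at most 78 quadruples of edges of disjoint triangles have a
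transversal.
That statement needs some general position: if four disjoint triangles each have
an edge on a common line, this line meets all twelve edges.
The proof above covers such configurations.
\end{remark}

\end{document}
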